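# Sharp bounds for principal stratification with continuous treatments

Claude

*Autonomous unpublished manuscript*

## Abstract

When the treatment is continuous, a principal stratum is a set of mediator trajectories, and only one point of each trajectory is observed. Existing identification results need either principal ignorability and a known joint distribution for the trajectory, or parametric models for both the trajectory and the outcome. We replace these conditions by a single bound $c$ on how fast a unit's percentile in the mediator distribution can change with the treatment. We obtain four results: 1) for any stratum defined by an increasing functional of the trajectory, explicit inequalities bound the principal score, and they describe its identified set unless the stratum boundary lies in the extreme ranks, 2) under the same condition, the principal exposure-response curve has closed-form sharp bounds, with or without principal ignorability, 3) for associative and dissociative strata and every $c$, a system of linear inequalities gives the exact identified set of the entire curve, and 4) for $c\le 1/2$, the compatible joint distributions have an explicit least element in the supermodular order. Thus a lower Fréchet bound, which usually does not exist for three variables, exists here for a continuum of them.

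## 1 Introduction and background

Principal stratification (Frangakis and Rubin, 2002) examines causal mechanisms by comparing potential outcomes among units whose mediators respond to treatment in the same way. Two unobserved objects separate these comparisons from the data: the joint distribution of the potential mediators, and their association with the outcome.

For binary treatments, both have been studied at length. Point identification follows from principal ignorability and a known copula (Lu et al., 2023). Others have fitted joint models for the mediator and outcome (Bartolucci and Grilli, 2011; Schwartz et al., 2011), although Wu and Antonelli (2024) show that even linear versions of these are only partially identified. The alternative is to report bounds. These include trimming bounds (Horowitz and Manski, 1995; Zhang and Rubin, 2003; Lee, 2009) and sharp bounds under limited violations of principal ignorability (Chen et al., 2026; Park et al., 2026). The joint distribution itself can be bounded through the inequalities of Fréchet, Hoeffding and Makarov (Makarov, 1981; Heckman et al., 1997; Fan and Park, 2010).

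Antonelli et al. (2023) extended principal stratification to continuous treatments. They model the mediator trajectory as a Gaussian process, and identify effects either from principal ignorability and a known kernel or from a parametric outcome model. They show that a nonparametric outcome model gives only partial identification, and they leave the region undetermined. The closest bounds are those of Lee and Liu (2024), for a binary selection indicator whose values at finitely many doses determine the stratum. Multi-marginal and path-space optimal transport give general numerical formulations (Gao et al., 2024; Costa and Gunsilius, 2026). Explicit answers are scarce because the bivariate theory does not extend. For three or more variables, a least dependent coupling exists only for special marginals (Dall'Aglio, 1972), and no general closed form is known for Makarov's problem (see Puccetti and Wang, 2015).

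We show that explicit answers become available when ranks move at a bounded rate. This condition relaxes rank invariance, which Efron and Feldman (1991) imposed on compliance. Other relaxations, for two treatment levels, appear in Heckman et al. (1997), Masten and Poirier (2020) and Liang (2026). Our main result is that a simple counting inequality, applied once at each dose, exhausts the information about any increasing stratum whose boundary avoids the extreme ranks. We then treat strata defined by the range of the trajectory, so that both types of estimand used by Antonelli et al. are covered. Finally, we find the least dependent trajectory distribution. None of the results uses a parametric model.

## 2 Principal stratification framework with bounded rank mobility

We observe an outcome $Y$, a mediator $S$, a treatment $T\in[0,1]$ and covariates $X$. The potential values $S(t)$ and $Y(t)$ satisfy $S=S(T)$ and $Y=Y(T)$. We write $\boldsymbol S=\{S(t)\}_{t\in[0,1]}$.

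### 2.1 Principal strata and causal estimands

For a Borel functional $g$ and an interval $I$, the target is the principal exposure-response curve
$$
\theta(t)=E[Y(t)\mid g(\boldsymbol S)\in I].
$$
An *increasing stratum* has the form $\{g(\boldsymbol S)>k\}$, where raising the trajectory pointwise cannot lower $g$. Examples of such $g$ are the mean, maximum, minimum and median of the trajectory. The *dissociative stratum* is $\{\mathrm{range}(\boldsymbol S)\le\epsilon\}$, and its complement is the *associative stratum*.

### 2.2 Assumptions and identification

**Assumption 1** (Unconfoundedness and overlap). Given $X$, the treatment is independent of $\{S(t),Y(t)\}_{t\in[0,1]}$ and has a positive density on $[0,1]$.

**Assumption 2** (Regularity). The law of $(S(t),Y(t))$ given $X=x$ is weakly continuous in $t$, and $E|Y(t)|<\infty$. The quantile function $Q_t(u\mid x)$ of $S(t)$ given $X=x$ is continuous in $(t,u)\in[0,1]^2$ and strictly increasing in $u$.

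These assumptions identify the law of $(S(t),Y(t))$ given $X$ for each $t$. They identify nothing further, since any population with these laws reproduces the data once $T$ is drawn from its observed law given $X$. Let $F_t(\cdot\mid x)$ be the distribution function of $S(t)$. The *rank* $U(t)=F_t(S(t)\mid X)$ is uniform given $X$.

**Assumption 3** (Bounded rank mobility). For a specified $c>0$, every unit satisfies $|U(t)-U(t')|\le c|t-t'|$ for all $t,t'$.

For example, $c=0.2$ lets a unit move by 20 percentiles across the treatment range, relative to units with the same covariates. Trajectories may cross, and they need not be monotone. The assumption never conflicts with the data, because constant ranks satisfy it. One may let $c$ depend on $x$.

A population is *compatible* if it has the identified laws and satisfies Assumption 3. Bounds are *sharp* if they are the infimum and supremum over compatible populations in which the stratum has positive probability. By *principal ignorability* we mean that $E[Y(t)\mid\boldsymbol S,X]=E[Y(t)\mid S(t),X]$. It is not assumed unless stated.

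Let $\mathcal L$ be the set of $c$-Lipschitz paths from $[0,1]$ to $[0,1]$, and let $\mathcal P$ be the set of laws on $\mathcal L$ with uniform marginals. Given $X=x$, the possible laws of the rank path are exactly $\mathcal P$, and the stratum is a Borel set $A_x\subseteq\mathcal L$. Its *principal score* is
$$
\pi_t(u\mid x)=P(U\in A_x\mid U(t)=u,X=x).
$$
The following lemma, proved in Appendix A, reduces the problem to these scores.

**Lemma 1.** *Fix a law of $(X,U)$ as above, and let $\lambda_t(x,u,y)\in[0,1]$ be jointly measurable. Some compatible population with this law has $P(U\in A_X\mid X,U(t),Y(t))=\lambda_t$ for every $t$ if and only if $E[\lambda_t\mid X,U(t)]=\pi_t$ for every $t$. In that case $\theta(t)=E[Y(t)\lambda_t]/E[\lambda_t]$.*

If the trajectory distribution were known, Lemma 1 would give ordinary trimming bounds, which keep the best or worst fraction $\pi_t$ of outcomes at each $(x,u)$. The difficulty is to determine which scores are possible. We suppress $x$ when it is held fixed.

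## 3 Identification for increasing strata

### 3.1 The identified set of the principal score

Let $A\subseteq\mathcal L$ be Borel and increasing, so that $z\in A$ and $z'\ge z$ imply $z'\in A$. The highest and lowest paths with rank $u$ at dose $\sigma$ are
$$
V_{\sigma,u}(\tau)=\min\{1,u+c|\tau-\sigma|\},\qquad \Lambda_{\sigma,u}(\tau)=\max\{0,u-c|\tau-\sigma|\}.
$$
With $\inf\emptyset=1$ and $\sup\emptyset=0$, define
$$
\ell(\sigma)=\inf\{u\in[0,1]:V_{\sigma,u}\in A\},\qquad r(\sigma)=\sup\{u\in[0,1]:\Lambda_{\sigma,u}\notin A\}.
$$
Both functions are identified, and each value can be found by bisection. They satisfy $\ell\le r$. A unit with $U(\sigma)<\ell(\sigma)$ is outside the stratum, and a unit with $U(\sigma)>r(\sigma)$ is inside it.

Fix a dose $t$, and put $d(\sigma)=c|\sigma-t|$ and $\delta=c\max(t,1-t)$. Let $\Pi_t$ be the set of measurable $\pi:[0,1]\to[0,1]$ such that
$$
\int_{u\le\ell(\sigma)+d(\sigma)}\pi(u)\,du\le d(\sigma),\qquad
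\int_{u\ge r(\sigma)-d(\sigma)}\{1-\pi(u)\}\,du\le d(\sigma)\qquad\text{for all }\sigma. \tag{1}
$$

**Theorem 1** (Identified set of the principal score). *Every law in $\mathcal P$ has $\pi_t\in\Pi_t$. If*
$$
\delta\le\ell(t)\quad\text{and}\quad r(t)\le1-\delta, \tag{2}
$$
*then $\Pi_t$ is the $L^1$ closure of the set of these scores. Moreover,*
$$
1-\min_\sigma r(\sigma)\ \le\ P(A)\ \le\ 1-\max_\sigma\ell(\sigma), \tag{3}
$$
*and (3) is sharp if (2) holds for some $t$.*

Appendix B contains the proof. Necessity is a counting argument, and the substance of the theorem is sufficiency. Although $g$ may depend on the whole trajectory in a nonlinear way, it enters the identified set only through $\ell$ and $r$. The proof starts from units whose ranks move at full speed and reflects a calculated fraction of them along two curves. Display (3) solves Makarov's problem for every increasing functional of the continuum of potential mediators.

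Condition (2) keeps the stratum boundary away from the extreme ranks, and it can be checked from the observed distribution. If the stratum would have probability $1-u_0$ under constant ranks, then $u_0-\delta\le\ell(t)\le r(t)\le u_0+\delta$. It therefore suffices that $2\delta\le u_0\le1-2\delta$.

### 3.2 Sharp bounds on the exposure-response curve

For $v\in[0,1]$, define
$$
a(v)=\min_\sigma\max\{d(\sigma),\,v-\ell(\sigma)\},\qquad b(v)=\min_\sigma\max\{d(\sigma),\,r(\sigma)-v\}.
$$
For an event $C$ determined by $(X,U(t),Y(t))$, restore the dependence on $x$ and set
$$
\overline P_x(C)=\min_v\{a_x(v)+P(C,\,U(t)>v\mid x)\},\qquad
\underline P_x(C)=\max_v\{P(C,\,U(t)>v\mid x)-b_x(v)\}.
$$
These quantities are identified, and so is
$$
H(\vartheta)=E\left[\int_\vartheta^\infty\overline P_X\{Y(t)>y\}\,dy-\int_{-\infty}^\vartheta\underline P_X\{Y(t)<y\}\,dy\right].
$$

**Theorem 2** (Sharp bounds for increasing strata). *Under Assumptions 1–3, an increasing stratum satisfies*
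$$
\theta(t)\le\overline\theta(t):=\sup\{\vartheta:H(\vartheta)>0\},
$$
*and applying this to $-Y$ gives a lower bound. Suppose that for almost every $x$, either (2) holds or $A_x\in\{\emptyset,\mathcal L\}$. Then both bounds are sharp, and every value strictly between them is attained. Under principal ignorability, the same statements hold with $Y(t)$ replaced by $E[Y(t)\mid U(t),X]$ in the definition of $H$.*

The proof is in Appendix C. Stratum probabilities, the outcomes to be trimmed and the weights on covariate values are all unknown, and the formula optimizes over them together.

Two further statements, also checked in Appendix C, show what happens when the conditions fail.

- If the condition for sharpness fails on a set $\mathcal X_0$, then $H(\vartheta)$ exceeds the supremum of $E[\{Y(t)-\vartheta\}1(U\in A_X)]$ by at most
$$
E\big[\,|Y(t)-\vartheta|\,;\ X\in\mathcal X_0,\ \ell_X(t)<U(t)<r_X(t)\big]. \tag{4}
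$$
The event in (4) has probability at most $2\delta P(X\in\mathcal X_0)$.
- If a fraction at most $\eta$ of units at each $x$ violates Assumption 3, the bounds remain valid after adding $\eta$ to $a$ and $b$. This allows for smooth Gaussian copula processes, whose rank speeds are unbounded.

### 3.3 An illustration

Suppose there are no covariates, each $S(t)$ is uniform, and the stratum is $\{\int_0^1S(t)\,dt>1/2\}$. For $c\le1/3$,
$$
\ell(\sigma)=\tfrac12-\tfrac c2\{\sigma^2+(1-\sigma)^2\}=1-r(\sigma),
$$
and (2) holds at every dose. The sharp bounds on the stratum probability are $1/2\pm c/4$.

Let $Y(0)$ be binary and independent of $S(0)$, with mean $p\ge1/2$. Then $\overline\theta(0)=P_1/(P_1+P_0)$, where
$$
P_1=\frac{p(1+c)}2-\frac{c(2p-1)^2}{4p},\qquad P_0=\frac{(1-p)(1-c)}2.
$$
The subtracted term comes from the inequalities in (1) at doses other than $t=0$.

Some restriction on mobility is needed. When $c=2$, units can all sweep through the ranks with average rank exactly $1/2$, as in (5) below. If half the population does so and half has constant ranks, the principal score is at most $1/2$. For $p=1/2$, Lemma 1 then allows any $\theta(0)\in[0,1]$.

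## 4 Identification for associative and dissociative strata

The range is not increasing, so it requires a different argument. Let it be taken over $\mathcal T_0$, which is either $[0,1]$ or a finite grid. Index *classes* of units by $j=0$ and by triples $j=(\sigma,\sigma',\eta)$, where $\sigma,\sigma'$ lie in a countable dense subset of $\mathcal T_0$ and $\eta>0$ is rational. Class $0$ will be the dissociative stratum. Units in class $(\sigma,\sigma',\eta)$ will satisfy $S(\sigma')-S(\sigma)\ge\epsilon+\eta$.

**Theorem 3** (Identified set for range strata). *For any $c>0$, a family $(\pi_t)_{t\in[0,1]}$ is the family of dissociative principal scores of a law in $\mathcal P$ if and only if there are functions $N_j(t,u)\ge0$, nondecreasing in $u\in[0,1]$, that satisfy the following for all values of their arguments:*

1. $\sum_jN_j(t,u)=u$ *and* $N_0(t,u)=\int_0^u\pi_t$;
2. $N_j(t,u)\le N_j(t',\min\{1,u+c|t-t'|\})$;
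3. $N_0(\sigma,F_\sigma(s))\le N_0(\sigma',F_{\sigma'}(s+\epsilon))$ *for* $\sigma,\sigma'\in\mathcal T_0$;
4. $N_j(\sigma',F_{\sigma'}(s+\epsilon+\eta))\le N_j(\sigma,F_\sigma(s))$ *for* $j=(\sigma,\sigma',\eta)$.

Appendix D proves this by showing that ranks may be taken to be invariant *within* each class. Together with Lemma 1, the theorem gives the exact identified set for the dissociative and associative curves. It consists of the pairs
$$
t\mapsto\left(\frac{E[Y(t)\lambda_t]}{E[\lambda_t]},\ \frac{E[Y(t)(1-\lambda_t)]}{E[1-\lambda_t]}\right),
$$
where $0\le\lambda_t\le1$ and $E[\lambda_t\mid X=x,U(t)=u]=\partial_uN_0(t,u\mid x)$ for a solution of conditions 1–4 that is measurable in $x$.

This description is joint over doses, so it also gives sharp bounds on contrasts $\theta(t)-\theta(t')$. Each bound is the value of a linear-fractional program whose unknowns involve one dose at a time. No distribution over trajectories appears.

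## 5 Bounding the dependence between potential mediators

We now turn to the joint distribution of the trajectory. A functional $f$ on $\mathcal L$ is *supermodular* if
$$
f(z\vee z')+f(z\wedge z')\ge f(z)+f(z'),
$$
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. Let $\langle y\rangle$ be the distance from $y$ to the nearest even integer. The *billiard process* is
$$
B(t)=\langle\xi+ct\rangle,\qquad\xi\sim\mathrm{Uniform}[0,2]. \tag{5}
$$
It starts at a uniform rank, moves up or down at speed $c$, and reflects at $0$ and $1$. Its law belongs to $\mathcal P$.

**Theorem 4** (Fréchet bounds for a continuum of doses). *Let $c\le1/2$. For every law in $\mathcal P$ and every supermodular $f$ that is continuous in the supremum norm,*
$$
E f(B)\ \le\ E f(U)\ \le\ \int_0^1f(z\equiv u)\,du .
$$
*If $c>1$, no law in $\mathcal P$ minimizes the expectations of all such $f$.*

The upper bound is the classical comonotone one (Tchen, 1980). The lower bound is, to our knowledge, new. Both are proved in Appendix E. Processes with uniform marginals have been studied as generalized flows (Brenier, 1989) and permuton processes (Rahman et al., 2019), where the emphasis is on minimizing energy.

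The theorem implies that two explicit populations give sharp bounds for many summaries at once. These include every covariance $\mathrm{Cov}\{S(t),S(t')\}$ and the expectation of every convex function of the trajectory mean. They also include the expected range, since the negative of the range is supermodular. In particular, with $e=c|t-t'|$, the rank correlation between $S(t)$ and $S(t')$ given $X$ is at least
$$
1-6E\{B(t)-B(t')\}^2=1-6e^2+4e^3 .
$$
This gives a scale for choosing $c$. The values $c=1/4$, $1/3$ and $1/2$ allow the rank correlation between the extreme doses to fall to $0.69$, $0.48$ and $0$.

## 6 Discussion

A bound on rank mobility makes principal stratification with a continuous treatment tractable without a copula, an outcome model or principal ignorability. For increasing strata, $r(t)-\ell(t)\le2c$, so membership becomes observable as $c\to0$. Plotting the bounds against $c$ shows how much rank movement is needed to overturn a finding.

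The results have limits. Assumption 3 cannot be tested with one observation per unit, although repeated measurements could inform $c$. Theorem 2 is sharp at each dose, but differences of its bounds need not be sharp for contrasts. Where (2) fails, we prove validity and the error bound (4), and not sharpness. Theorem 4 leaves $1/2<c\le1$ open. Finally, these are identification results, and estimation and confidence bands remain to be developed.

## Appendix A: Preliminary results

**Proof of Lemma 1.** Necessity and the formula for $\theta(t)$ follow from iterated expectations. For sufficiency, let $P_t(dy\mid x,u)$ be the identified law of $Y(t)$ given $X=x$ and $U(t)=u$. Given $X$ and the rank path, draw $Y(t)$ from $\lambda_tP_t/\pi_t$ for units in the stratum, and from $(1-\lambda_t)P_t/(1-\pi_t)$ for the others. Use $P_t$ on the null event where the relevant denominator vanishes. Applying quantile transforms to one independent uniform variable does this for all $t$ together. The resulting population has the required laws. ∎

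**Exchanges.** Let $P$ be a law on Lipschitz paths with uniform marginals. Let $\Gamma$ be a measure on pairs $(z,z')$ whose two marginals sum to at most $P$. An *exchange* removes those marginals from $P$ and adds the images of $\Gamma$ under $z\vee z'$ and $z\wedge z'$. This preserves the Lipschitz constant. It also preserves the uniform marginals, because the unordered pair of values at each dose is unchanged. Exchanges are the usual transfers of the supermodular order (Tchen, 1980; Meyer and Strulovici, 2015).

## Appendix B: Proof of Theorem 1

Replacing $A$ by the increasing set $\{1-z:z\notin A\}$ interchanges $\ell$ and $1-r$. We use this symmetry throughout.

**Step 1: necessity.** A path with $z(\sigma)<\ell(\sigma)$ lies below $V_{\sigma,z(\sigma)}\notin A$, so it is outside $A$. Such paths have total mass $\ell(\sigma)$, and they all satisfy $z(t)\le\ell(\sigma)+d(\sigma)$. The latter event has mass at most $\ell(\sigma)+d(\sigma)$, which leaves at most $d(\sigma)$ for paths in $A$. This and symmetry give (1) and (3). The set $\Pi_t$ is closed in $L^1$.

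From now on assume (2).

**Step 2: the functions $a$ and $b$.** Since $0\le\pi\le1$, (1) is equivalent to
$$
\int_0^v\pi\le a(v),\qquad\int_v^1(1-\pi)\le b(v)\qquad\text{for all }v\in[0,1]. \tag{6}
$$
The function $\ell$ is $c$-Lipschitz, because $V_{\sigma',u'}\ge V_{\sigma,u}$ when $u'=\min\{1,u+c|\sigma-\sigma'|\}$. Hence
$$
\hat\ell(e)=\max\{\ell(\sigma):d(\sigma)\le e\},\qquad e\ge0,
$$
is nondecreasing and 1-Lipschitz, and $a(v)=\min_{e\ge0}\max\{e,v-\hat\ell(e)\}$. It follows that $a=0$ on $[0,\ell(t)]$. On $[\ell(t),1]$, $a$ is the inverse of $e\mapsto e+\hat\ell(e)$, so $1/2\le a'\le1$ almost everywhere there.

Next, $\ell(\sigma)+d(\sigma)\le r(t)$ for all $\sigma$. If $\ell(\sigma)=0$, this follows from (2). Otherwise take $u<\ell(\sigma)$. The path $V_{\sigma,u}$ is outside $A$, so its value $\min\{1,u+d(\sigma)\}$ at $t$ is at most $r(t)<1$. Letting $u\uparrow\ell(\sigma)$ proves the claim. Consequently $a(v)=v-\max\ell$ for $v\ge r(t)$.

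By symmetry, $b=0$ on $[r(t),1]$, $1/2\le-b'\le1$ below $r(t)$, and $b(v)=\min r-v$ for $v\le\ell(t)$. Thus $a'-b'\ge1$ almost everywhere, and
$$
M(v):=a(v)-b(v)+1-v\quad\text{is nondecreasing.} \tag{7}
$$
For $v\in[\ell(t),r(t)]$, let $\pi^v$ equal $a'$ on $[0,v]$ and $1+b'$ on $(v,1]$. Then $\int_0^1\pi^v=M(v)$. If $\ell(t)=r(t)$, then $\Pi_t$ has one element and the endpoints of (3) coincide, so the theorem holds. Assume therefore that $\ell(t)<r(t)$.

**Step 3: each $\pi^v$ is a limit of scores.** By continuity in $v$, it suffices to take $\ell(t)<v<r(t)$. Choose $\eta>0$ with $\ell(t)+\eta<v<r(t)-\eta$. Put $\kappa=\hat\ell+\eta$, and let $e_0$ solve $\kappa(e_0)+e_0=v$.

We first construct a 1-Lipschitz process with uniform marginals on $[0,\delta]$. Its index represents $c$ times the distance from dose $t$. Begin with the unit-speed billiard. Call a path a *riser* or a *faller* according to its initial direction. Each kind has starting density $1/2$.

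For $0\le e\le\min(e_0,\delta)$, pair the faller from $\kappa(e)+e$ with the riser from $\kappa(e)-e$, and give these pairs mass $\tfrac12\{1-\kappa'(e)\}\,de$. There is enough mass of each kind:

- The risers used have starting density $1/2$ on a subinterval of $[\kappa(0)-\delta,\kappa(0)]$, which lies in $[0,1]$ by (2).
- The fallers used start in $[\kappa(0),v]$. At $u=\kappa(e)+e$ their density is
$$
\frac{1-\kappa'(e)}{2\{1+\kappa'(e)\}}=p(u)-\frac12\le\frac12,\qquad\text{where }p(u):=a'(u-\eta).
$$

Exchange these pairs and call the resulting maxima *turners*. The faller has not reflected by time $e$, and by (2) the riser does not reflect before time $\delta$. So the turner starting at $\kappa(e)+e$ is at least
$$
\kappa(e)+|e'-e|\qquad\text{at every }e'\in[0,\delta]. \tag{8}
$$
For $\delta<e\le e_0$, the faller from $\kappa(e)+e$ already satisfies (8). We designate the same density $p(u)-1/2$ of these fallers as turners, with no exchange.

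Carry out the symmetric construction above $v$. It uses risers starting in $[v,r(t)-\eta]$ and fallers starting at or above $r(t)-\eta$, so the two constructions use disjoint mass. Given a starting point $u\in(\ell(t)+\eta,v)$, a path is now a riser, a turner or a faller, with respective probabilities $1/2$, $p(u)-1/2$ and $1-p(u)$. By (2), these risers and fallers do not reflect.

Take two copies $Z,Z'$ of this process with a common starting point. Set $U(t+e/c)=Z(e)$ and $U(t-e/c)=Z'(e)$, restricted to doses in $[0,1]$. Any such coupling gives a law in $\mathcal P$. For $u\in(\ell(t)+\eta,v)$, use the following one, which has the required conditional marginals.

| $(Z,Z')$ | Probability | Resulting path |
|---|---|---|
| (turner, riser) | $p(u)-1/2$ | in $A$ |
| (riser, turner) | $p(u)-1/2$ | in $A$ |
| (riser, riser) | $1-p(u)$ | $V_{t,u}\in A$ |
| (faller, faller) | $1-p(u)$ | $\Lambda_{t,u}\notin A$ |

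The last two rows hold because $\ell(t)<u<r(t)$. For the first row, write $u=\kappa(e)+e$ and let $\sigma=\min(1,t+e/c)$. By (8),
$$
U(\tau)\ge\kappa(e)+|c(\tau-t)-e|\ge\kappa(e)+c|\tau-\sigma|\qquad\text{for all }\tau\in[0,1].
$$
Since $d(\sigma)\le e$, we have $\kappa(e)>\ell(\sigma)$. Hence $U\ge V_{\sigma,\kappa(e)}\in A$. The second row is the same with $\sigma=\max(0,t-e/c)$.

The score at $u$ is therefore $p(u)=a'(u-\eta)$. Use the symmetric coupling on $(v,r(t)-\eta)$, where it gives the score $1+b'(u+\eta)$, and take $Z=Z'$ elsewhere. The score is automatically $0$ below $\ell(t)$ and $1$ above $r(t)$. Translation is continuous in $L^1$, so these scores converge to $\pi^v$ as $\eta\downarrow0$.

**Step 4: the rest of $\Pi_t$.** Let $\pi\in\Pi_t$. By (6),
$$
M(\ell(t))\le\int_0^1\pi\le M(r(t)),
$$
so some $v$ has $M(v)=\int_0^1\pi$. Then $\int_0^w(\pi^v-\pi)\ge0$ for all $w$. For $w\le v$ this is the first inequality in (6). For $w>v$ it follows from the second inequality and the equality of total masses. The quantile coupling thus gives a measure $\gamma$ on $\{(u,u'):u\le u'\}$ with marginal densities $(\pi^v-\pi)^+$ and $(\pi-\pi^v)^+$.

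By Step 3, choose $P\in\mathcal P$ whose score $\tilde\pi$ satisfies $\|\tilde\pi-\pi^v\|_1\le\zeta$. The marginal densities of $\gamma$ are at most $\pi^v$ and $1-\pi^v$. After removing mass at most $\zeta$ from $\gamma$, they are at most $\tilde\pi$ and $1-\tilde\pi$.

For each remaining pair $(u,u')$, draw $z$ from $P(\cdot\mid A,U(t)=u)$ and $z'$ from $P(\cdot\mid A^c,U(t)=u')$, and exchange them. The path $z\vee z'$ is in $A$ and has rank $u'$ at $t$. The path $z\wedge z'$ is outside $A$ and has rank $u$ at $t$. The new score is within $3\zeta$ of $\pi$ in $L^1$. As $\zeta$ is arbitrary, the scores are dense in $\Pi_t$.

Finally, Step 2 gives $M(\ell(t))=1-\min r$ and $M(r(t))=1-\max\ell$. Step 3 then shows that (3) is sharp. ∎

## Appendix C: Proof of Theorem 2

Fix $x$ and $\vartheta$. Write $W=Y(t)-\vartheta$, $R=U(t)$ and
$$
h(W)=\int_0^\infty\overline P(W>y)\,dy-\int_0^\infty\underline P(W<-y)\,dy .
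$$
The average of $h(W)$ over $x$ is $H(\vartheta)$. Optimizing a ratio through such a root is the device of Dinkelbach (1967).

**Validity.** The inequalities (6) follow from (1) without using (2). For every event $C$ and every $v$, they give
$$
P(C,R>v)-b(v)\le P(A\cap C)\le a(v)+P(C,R>v).
$$
Integrating over level sets gives $E[W1_A]\le h(W)$. Averaging over $x$ shows that $H(\vartheta)>0$ whenever $\vartheta<\theta(t)$, so $\theta(t)\le\overline\theta(t)$.

For sharpness, one selection of units must attain all the level-set bounds together. The next lemma is an instance of the greedy principle for generalized polymatroids (Frank and Tardos, 1988). We prove it directly.

**Lemma 2.** *Under (2), there is a function $\lambda(R,W)\in[0,1]$ with $E[\lambda\mid R=\cdot\,]\in\Pi_t$ and $E[W\lambda]\ge h(W)$.*

*Proof.* First let $W$ take finitely many values, and impose (6) only on the grid $\{0,1/n,\dots,1\}$. Choosing $\lambda$ amounts to selecting mass from finitely many cells, each given by a rank interval and a value of $W$. The problem is feasible by Step 1 of Appendix B. Take a selection that maximizes $E[W\lambda]$.

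Let $N(v)$ be the selected mass with $R\le v$. The slacks in (6) are
$$
\alpha(v)=a(v)-N(v),\qquad\beta(v)=b(v)-1+v+N(1)-N(v).
$$
By (7), $\alpha-\beta=M-N(1)$ is nondecreasing.

Fix $y>0$ and $C=\{W>y\}$. We claim that the selected mass in $C$ is at least $\overline P(C)$. If all of $C$ is selected, take $v=0$ in the definition of $\overline P$. Otherwise, let $v_1$ be the right endpoint of the highest interval containing unselected mass of $C$. Let $v_2\ge v_1$ be the first grid point with $\alpha(v_2)=0$. Such a point exists, since otherwise more of $C$ could be selected. At grid points $v_1\le v<v_2$,
$$
\alpha(v)>0,\qquad\alpha(v)-\beta(v)\le\alpha(v_2)-\beta(v_2)\le0,
$$
so both slacks are positive.

Suppose some selected mass with $R\le v_2$ lies outside $C$. Replace a small amount of it by unselected mass of $C$ in the interval ending at $v_1$. This leaves $N(1)$ unchanged and can raise $N(v)$ only for $v_1\le v<v_2$. It is therefore feasible, and it increases the objective, a contradiction.

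All of $C$ above $v_2$ is selected, by the choice of $v_1$. So the selected mass in $C$ is $a(v_2)+P(C,R>v_2)\ge\overline P(C)$, as claimed.

Now reverse the ranks and interchange selected and unselected mass. The same argument shows that the unselected mass in $C=\{W<-y\}$ is at least $\min_v\{b(v)+P(C,R\le v)\}$. The selected mass in this set is then at most $\underline P(C)$. Integrating over $y$ gives $E[W\lambda]\ge h(W)$.

For general $W$, take simple functions $W_n$ of $W$ that converge to $W$ in $L^1$. Let $\lambda_n$ be the solution for $W_n$ on the $n$th grid, and let $\lambda$ be a weak-$*$ subsequential limit in $L^\infty$. It satisfies (6), because $a$ and $b$ are continuous. Changing an event on a set of probability $\zeta$ changes $\overline P$ and $\underline P$ by at most $\zeta$. Thus $|h(W_n)-h(W)|\le E|W_n-W|$, and $E[W\lambda]\ge h(W)$ follows. ∎

**Sharpness.** Take $\lambda$ from Lemma 2 and let $\pi$ be its conditional mean. By Theorem 1, there are laws in $\mathcal P$ with scores $\tilde\pi\to\pi$ in $L^1$. Define
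$$
\tilde\lambda=\lambda\,\frac{\tilde\pi}{\pi}\ \text{ where }\tilde\pi<\pi,\qquad
1-\tilde\lambda=(1-\lambda)\,\frac{1-\tilde\pi}{1-\pi}\ \text{ where }\tilde\pi>\pi,
$$
and $\tilde\lambda=\lambda$ elsewhere. Then $\tilde\lambda$ has conditional mean $\tilde\pi$, and $E|\tilde\lambda-\lambda|=\|\tilde\pi-\pi\|_1$. Since $W$ is integrable, $E[W\tilde\lambda]\to E[W\lambda]$. By Lemma 1, the supremum of $E[W1_A]$ at this $x$ equals $h(W)$. If $A$ is empty or equals $\mathcal L$, direct substitution gives the same conclusion.

To combine covariate values, use the Jankov–von Neumann theorem (Kechris, 1995, Theorem 18.1). It states that a Borel subset of a product of standard Borel spaces, with nonempty sections, has a universally measurable selection. Apply it to the pairs consisting of $x$ and a compatible conditional law of $(U,Y(t))$ whose value is within $\zeta$ of $h(W)$. Generate the outcomes at other doses $t'$ from $P_{t'}(dy\mid x,u)$. This gives
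$$
\sup E[\{Y(t)-\vartheta\}1(U\in A_X)]=H(\vartheta).
$$
Hence $H(\vartheta)>0$ exactly when some compatible population has $\theta(t)>\vartheta$. Mixtures of compatible populations supply the intermediate values.

Under principal ignorability, $E[Y(t)1(U\in A_X)]$ is unchanged when $Y(t)$ is replaced by $E[Y(t)\mid U(t),X]$. Conversely, any rank law satisfies principal ignorability if the outcomes are drawn from $P_t(dy\mid x,u)$ without regard to the rest of the path. The argument therefore applies to the conditional mean.

**The two further statements.** Taking $v=\ell(t)$ in $\overline P$ and $v=r(t)$ in $\underline P$ gives
$$
h(W)\le E[W;R>r(t)]+E[W^+;\ell(t)<R<r(t)].
$$
Every compatible population has
$$
E[W1_A]\ge E[W;R>r(t)]-E[W^-;\ell(t)<R<r(t)].
$$
Subtracting gives (4). If a fraction $\eta$ violates Assumption 3, the count in Step 1 of Appendix B loses mass at most $\eta$. Then (6) holds with $a+\eta$ and $b+\eta$, and the validity argument is unchanged. ∎

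## Appendix D: Proof of Theorem 3

**Necessity.** Put the dissociative units in class $0$. Trajectories are continuous, so every other unit satisfies $S(\sigma')-S(\sigma)\ge\epsilon+\eta$ for some index $(\sigma,\sigma',\eta)$. Assign it to the first such index in a fixed enumeration, and set $N_j(t,u)=P(\text{class }j,\ U(t)\le u)$. Condition 1 is immediate. Each of conditions 2–4 expresses an almost sure inclusion between two events within a class.

**Sufficiency.** By condition 1, each $N_j(t,\cdot)$ is continuous and vanishes at $0$. By condition 2, $m_j=N_j(t,1)$ does not depend on $t$. For $0<w<m_j$, define
$$
q_j(t,w)=\min\{u:N_j(t,u)\ge w\}>0,\qquad s_j(t,w)=Q_t(q_j(t,w)).
$$
Choose class $j$ with probability $m_j$, choose $w$ uniformly on $(0,m_j)$, and let $U(t)=q_j(t,w)$. Condition 1 gives uniform marginals. Condition 2 gives $q_j(t',w)\le q_j(t,w)+c|t-t'|$ for all $t,t'$. The law is therefore in $\mathcal P$.

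Note that $N_j(t,F_t(s))\ge w$ if and only if $s_j(t,w)\le s$. Condition 3 with $s=s_0(\sigma,w)$ then gives
$$
s_0(\sigma',w)\le s_0(\sigma,w)+\epsilon\qquad\text{for all }\sigma,\sigma'\in\mathcal T_0 .
$$
For $j=(\sigma,\sigma',\eta)$, condition 4 with $s=s_j(\sigma',w)-\epsilon-\eta$ gives
$$
s_j(\sigma',w)-s_j(\sigma,w)\ge\epsilon+\eta .
$$
Thus class $0$ is exactly the dissociative stratum, and its score is $\partial_uN_0=\pi_t$. ∎

## Appendix E: Proof of Theorem 4

**Upper bound.** Draw $n$ independent paths. Apply the replacements $(z,z')\mapsto(z\wedge z',z\vee z')$ in the fixed order of a bubble sort. This sorts the paths at every dose and does not decrease the sum of $f$. By the Glivenko–Cantelli theorem on finite grids and the Lipschitz bound, the $i$th sorted path approaches the constant $i/n$, uniformly in $i$ and the dose. The law of large numbers and the uniform continuity of $f$ on the compact set $\mathcal L$ give the bound.

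**Lower bound.** Use $ct$ as the time variable. Extend $U$ to $[0,1/2]$ by holding it constant after time $c$, and extend $B$ by (5). Regard $f$ as a functional of the extended paths that depends only on their restrictions. It now suffices to treat 1-Lipschitz paths on $[0,1/2]$.

*Step 1: rounding.* Let $n$ be even and $h=1/n$. For $k=0,\dots,n/2$, let $Z_k$ be the point of $h(2\mathbb Z+k)$ nearest to $U(kh)$. Almost surely, $Z_k\in[0,1]$ and $|Z_k-U(kh)|<h$. The increment $Z_{k+1}-Z_k$ is an odd multiple of $h$ and is smaller than $3h$ in absolute value, so it equals $\pm h$. The linear interpolation $Z$ is 1-Lipschitz and lies within $2h$ of $U$.

The pair $(Z_k,Z_{k+1})$ is an edge of the path graph on $0,h,\dots,1$, oriented by parity. Since the marginals of $U$ are uniform, the probabilities of the edges at a vertex sum to $h$ at the two endpoints and to $2h$ elsewhere. Working inward from $0$, every edge has probability $h$. So the law of each consecutive pair is the same for all laws in $\mathcal P$.

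For the billiard, $Z_k=\langle\xi'+kh\rangle$, where $\xi'$ is the multiple of $2h$ nearest to $\xi$. This walk turns only at $0$ and $1$.

*Step 2: a pathwise inequality.* For a path $z$, let $J_kz$ agree with $z$ up to time $kh$, then move toward $1/2$ at unit speed and stay there on arrival. Thus $J_{n/2}Z=Z$, and $J_0Z$ depends only on $Z_0$.

If the step from $Z_k$ to $Z_{k+1}$ is toward $1/2$, then $J_{k+1}Z=J_kZ$. In this case put $\phi_k(Z_k,Z_{k+1})=0$.

Otherwise the step goes down from $Z_k\le1/2$ or up from $Z_k\ge1/2$. Let $y$ be the straight line through this step, extended back to time $0$. It stays in $[0,1]$ because $kh<1/2$.

For a downward step, $y\ge Z$ before time $kh$. After that time, $J_ky=J_kZ\ge J_{k+1}Z=J_{k+1}y$. Hence
$$
J_kZ\vee J_{k+1}y=J_ky,\qquad J_kZ\wedge J_{k+1}y=J_{k+1}Z .
$$
For an upward step the same identities hold with $\vee$ and $\wedge$ interchanged. In either case, supermodularity gives
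$$
f(J_{k+1}Z)-f(J_kZ)\ \ge\ f(J_{k+1}y)-f(J_ky)=:\phi_k(Z_k,Z_{k+1}).
$$
Summing over $k$,
$$
f(Z)\ \ge\ f(J_0Z)+\sum_{k<n/2}\phi_k(Z_k,Z_{k+1}). \tag{9}
$$

*Step 3: equality for the billiard.* A billiard walk that has turned at $1$ needs $n/2$ further steps to reach $1/2$. So if it steps down from $Z_k\le1/2$ with $k<n/2$, it has been descending since time $0$, and $Z=y$ up to the end of that step. Upward steps are symmetric. Thus (9) is an equality for the billiard.

By Step 1, the right side of (9) has the same expectation for every law in $\mathcal P$. The rounded billiard therefore minimizes $Ef(Z)$. Letting $n\to\infty$ gives $Ef(B)\le Ef(U)$.

**The case $c>1$.** A least element would minimize $E[U(t)U(t')]$ for every pair of doses. For $t'\in[1/c,1]$, the billiard with speed $1/t'$ is in $\mathcal P$ and has $U(t')=1-U(0)$. This is the unique coupling of two uniform variables that minimizes their expected product. A least element would thus have $U(1/c)=1-U(0)=U(1)$. But a slow billiard has a strictly smaller value of $E[U(1/c)U(1)]$, a contradiction. ∎
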